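\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Weighted Sums and the Rate $1/n$ under Freeness of Bounded Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weighted sum of $n$ identically distributed self-adjoint random
variables with finite fourth moment, with weights drawn from the unit sphere,
is at Kolmogorov distance $O(1/n)$ from Wigner's semicircle law. The variables
need not be free. It suffices that the freeness relations hold for words of
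length at most $k$, where $k$ is an absolute constant. We also find the limit
law of $n$ times the distance, which shows that the rate is optimal, and we
prove that for mere convergence the smallest possible $k$ is $8$.
\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Weighted sums}
Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
Let $X_1,\dots,X_n$ be self-adjoint variables affiliated with $\A$, with a
common distribution $\mu$ of mean zero and unit variance. The moments of $\mu$
are denoted by $m_r$. For $\theta\in\mathbb S^{n-1}$, let $\mu_\theta$ be the
distribution of
\[
S_\theta=\theta_1X_1+\dots+\theta_nX_n .
\]
We ask how small the Kolmogorov distance $\Delta(\mu_\theta,\omega)$ to the
semicircle law $\omega$ is for typical $\theta$, and how much freeness this
requires. We write $\sigma_{n-1}$ for the uniform law on the sphere and
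$\E_\theta$ for the corresponding expectation.

In classical probability, Klartag and Sodin \cite{KS} proved that random
weights improve the Berry--Esseen rate to $1/n$. Bobkov, Chistyakov and G\"otze
\cite{BCG} obtained the rate $(\log n)/n$ with independence replaced by
symmetry and a condition on moments of order four.

For free variables with $m_4<\infty$, Neufeld \cite[Theorem 1.1]{N1} proved
that $\Delta(\mu_\theta,\omega)\le C_{\rho,\mu}n^{-1/2}$ for large $n$, outside
a set of measure $\rho$. With six moments she reached $1/n$ for a pseudometric
that ignores the edges $\pm2$, and $n^{-3/4}\sqrt{\log n}$ for $\Delta$ when
$m_3=0$. After \cite{CG1,N2}, Maejima and Sakuma \cite{MS} recently proved the
free Berry--Esseen inequality with the third Lyapunov fraction. It bounds
$\Delta(\mu_\theta,\omega)$ by a multiple of $\sum|\theta_j|^3$, which is at
least $n^{-1/2}$. All these results assume full freeness. For a central limit
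theorem under weaker assumptions, see Kargin \cite{Ka}.

Let $\A_j$ be the von Neumann algebra generated by $X_j$. A \emph{reduced word}
is a product $x_1\cdots x_h$, $h\geq1$, with $x_i\in\A_{j_i}$, $\tau(x_i)=0$
and $j_i\ne j_{i+1}$. We call $X_1,\dots,X_n$ \emph{free up to order $k$} if
all reduced words of length $h\le k$ have trace zero. This holds, for instance,
if any $k$ of the variables are free. Our main result improves both the rate
and the hypothesis of \cite[Theorem 1.1]{N1}.

\begin{theorem}\label{main}
There are absolute constants $k$ and $C$ with the following property. If
$X_1,\dots,X_n$ are free up to order $k$, $m_4<\infty$ and $n\ge m_4^k$, then
\[
\E_\theta\,\Delta(\mu_\theta,\omega)\le \frac{Cm_4}{n}.
\]
In particular, for every $\rho\in(0,1)$ there is a set
$\mathcal F\subset\mathbb S^{n-1}$ with $\sigma_{n-1}(\mathcal F)\ge1-\rho$ on
which $\Delta(\mu_\theta,\omega)\le Cm_4/(\rho n)$.
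\end{theorem}

The hypothesis prescribes only the first $k$ moments of $\mu_\theta$, and the
$X_j$ may be finite matrices. For example, the theorem applies to the regular
representation of any group generated by $n$ involutions whose Cayley graph has
girth greater than $k$. Nevertheless, even the leading term of the error is
determined by $\mu$ alone.

\begin{theorem}\label{limit}
Let $k$ be as in Theorem \ref{main} and fix $\mu$ with $m_4<\infty$. For each
$n$, take any family that is free up to order $k$. Then, with $\Gamma$ standard
normal,
\[
n\,\Delta(\mu_\theta,\omega)\longrightarrow\frac1\pi\max_{0\le\varphi\le\pi}
\Big|\sqrt{5/3}\;m_3\,\Gamma\sin3\varphi+\tfrac34(m_4-2)\sin4\varphi\Big|
\]
in distribution under $\sigma_{n-1}$. Hence the order $1/n$ is exact unless
$m_3=0$ and $m_4=2$.
\end{theorem}

For fully free variables both theorems follow quickly from Lemma \ref{free}
below, a refinement of the method of \cite{MS}. The main work of this paper is
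the passage to bounded order.

\subsection{The order of freeness}
We do not compute the constant $k$, and its smallest value remains open. For
convergence without a rate we can determine the threshold.

\begin{theorem}\label{eight}
Fix $\mu$ with mean zero and unit variance. For families that are free up to
order $8$, we have $\E_\theta\Delta(\mu_\theta,\omega)\to0$ as $n\to\infty$.
This fails for some families with $\mu=\frac12(\delta_{-1}+\delta_1)$ that are
free up to order $7$.
\end{theorem}

\subsection*{Organization}
Section \ref{s2} collects preliminaries. Section \ref{s3} derives Theorems
\ref{main} and \ref{limit} from a comparison with the free sum, which is proved
in Section \ref{s4}. Section \ref{s5} contains the proof of Theorem
\ref{eight}.

\section{Preliminaries}\label{s2}
We write $x^\circ=x-\tau(x)$ and $\|x\|_2=\tau(x^*x)^{1/2}$, and $\|x\|$ is the
operator norm.

\subsection{Basics of free probability theory}
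For a probability measure $\nu$ and $z\in\mathbb C^+$, put
$G_\nu(z)=\int(z-x)^{-1}d\nu$ and $U_\nu(z)=\int\log(z-x)\,d\nu$. We use the
following smoothing inequality, which goes back to Pleijel \cite{P}. For
$z=E+\ii\eta$,
\begin{equation}\label{pleijel}
\big|\pi\nu((E,\infty))-\Im U_\nu(z)+\eta\,\Re G_\nu(z)\big|
\le C\eta\,|\Im G_\nu(z)| .
\end{equation}
To see this, integrate
$|\pi\one_{\varphi>\pi/2}-\varphi+\sin\varphi\cos\varphi|\le C\sin^2\varphi$
with $\varphi=\arg(z-x)$.

Let $a$ be centered and self-adjoint with $\|a\|\le10^{-2}$. By the
moment-cumulant formula \cite{NS} and H\"older's inequality, its free cumulants
satisfy $|\kappa_r(a)|\le16^r\tau(|a|^r)$. Thus the $R$-transform
$R_a(w)=\sum_{r\ge2}\kappa_r(a)w^{r-1}$ converges for $|w|\le5$. Its defining
relation extends analytically to
\begin{equation}\label{cpa}
\tau\big((1-w(a-R_a(w)))^{-1}\big)=1,\qquad|w|\le2 .
\end{equation}

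Adding $R$-transforms on a common disc, as in the next lemma, is the approach
of \cite{MS}. The correction term is the free Edgeworth term; compare
\cite{CG2}.

\begin{lem}\label{free}
Let $\nu$ be the free convolution of the laws of centered variables $a_j$ with
$\|a_j\|\le10^{-2}$. Suppose that
\[
\gamma:=\Big|\sum\tau(a_j^2)-1\Big|+\Big|\sum\tau(a_j^3)\Big|+\sum\tau(a_j^4)
\]
is smaller than a suitable absolute constant. Then $|G_\nu|\le2$ and
$|G_\nu-G_\omega|\le C\sqrt\gamma$ on $\mathbb C^+$. With
$\mathcal R(w)=\int_0^w(\sum_jR_{a_j}(v)-v)\,dv$ and $0\le\varphi\le\pi$,
\begin{equation}\label{edge}
(\nu-\omega)\big((2\cos\varphi,\infty)\big)
=\pi^{-1}\Im\mathcal R(e^{\ii\varphi})+O(\gamma^{3/2}).
\end{equation}
The first term on the right is $O(\gamma\sin\varphi)$. In particular,
$\Delta(\nu,\omega)\le C\gamma$.
\end{lem}

\begin{proof}
The function $\mathcal R$ has real Taylor coefficients, and
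$\mathcal R,\mathcal R',\mathcal R''$ are $O(\gamma)$ on $|w|\le4$. Write
$m=G_\nu(z)$ and $m_0=G_\omega(z)$. The identity
\begin{equation}\label{K}
z=1/m+m+\mathcal R'(m)
\end{equation}
holds for large $z$, hence on the component of $\{z\in\mathbb C^+:|m|<3\}$
containing those points. There its imaginary part gives $|m|^2\le1+C\gamma$. So
the component is closed, and it is all of $\mathbb C^+$.

Subtracting $z=1/m_0+m_0$ yields $|m-m_0|\,|1-mm_0|\le C\gamma$. Moreover,
\[
|1-mm_0|^2=|m-\overline{m_0}|^2+(1-|m|^2)(1-|m_0|^2)\ge|m-m_0|^2-C\gamma .
\]
Hence $|m-m_0|\le C\sqrt\gamma$.

Let $\Psi(w)=zw-\log w-w^2/2-1$. Differentiating in $z$ with \eqref{K} and
comparing at infinity, we find $U_\nu=\Psi(m)-\mathcal R(m)$ and
$U_\omega=\Psi(m_0)$. Let $|z|\le3$, so that $|m_0|\ge1/4$. Then $\Psi'$ is
$O(\gamma)$ at both ends of the segment $[m_0,m]$ and has bounded second
derivative, so it is $O(\gamma)$ on the segment. Therefore
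$U_\nu-U_\omega=-\mathcal R(m_0)+O(\gamma^{3/2})$. Letting $z\to2\cos\varphi$,
so that $m_0\to e^{-\ii\varphi}$, gives \eqref{edge}. Points outside $[-2,2]$
are covered by monotonicity.
\end{proof}

We also need a decomposition used by Ricard and Xu \cite{RX}. Let free algebras
$\mathcal B_j$ act on their free product Hilbert space, and let $P_j$ project
onto the words that begin in $\mathcal B_j$. A centered $x\in\mathcal B_j$ is
the sum of
\[
x^{\mathrm c}=P_jx(1-P_j),\qquad x^{\mathrm d}=P_jxP_j,\qquad
x^{\mathrm a}=(1-P_j)xP_j ,
\]
where $\|x^{\mathrm c}\|,\|x^{\mathrm a}\|\le\|x\|_2$ and
$\|x^{\mathrm d}\|\le\|x\|$. A reduced word $x_1\cdots x_h$ is the sum of the
products
\begin{equation}\label{RX}
x_1^{\mathrm c}\cdots x_i^{\mathrm c}\,x_{i+1}^{\mathrm a}\cdots x_h^{\mathrm a}
\quad(0\le i\le h),\qquad
x_1^{\mathrm c}\cdots x_{i-1}^{\mathrm c}\,x_i^{\mathrm d}\,
x_{i+1}^{\mathrm a}\cdots x_h^{\mathrm a}\quad(1\le i\le h).
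\end{equation}
The range of such a product lies in the span of the words that begin in the
algebras of $x_1,\dots,x_i$, in this order. The mirror statement holds for its
adjoint. Only $x_1^{\mathrm c}\cdots x_h^{\mathrm c}$ is nonzero on the vacuum.

\subsection{Concentration inequalities on the sphere}
Put
\[
\delta=n^{-1/1000},\qquad L=1100,\qquad t_l=\delta^{l-1},\qquad
\lambda=t_{L+1}=n^{-11/10},\qquad j'=n+1-j .
\]
Partition $\{1,\dots,n\}$ into blocks $J_1,\dots,J_L$ by placing $j$ in $J_l$
for the largest $l\le L$ with $|j-j'|\le nt_l^{1/3}$. Call a unit vector $u$
\emph{typical} if, for all $l\le L$,
\begin{equation}\label{typ}
\begin{gathered}
\max_{J_l}u_j^2\le\frac{t_l^{2/3}\log^8n}{n},\qquad
\sum_{J_l}(u_j+u_{j'})^2\le\frac{t_l^{1/3}\log^8n}{n},\\
C_0^{-1}t_l\le\sum_{J_l}u_j^2\le C_0t_l .
\end{gathered}
\end{equation}

\begin{lem}\label{sphere}
For a suitable absolute constant $C_0$ and large $n$, the increasing
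rearrangement of $\theta$ is typical with probability at least $1-n^{-2}$.
\end{lem}

\begin{proof}
Write $\theta=\Gamma/|\Gamma|$, where $\Gamma$ is a standard Gaussian vector
with order statistics $\Gamma_{(j)}$. Let $\Phi$ be the normal distribution
function and $\bar\jmath=\min(j,j')$. With the required probability,
$n/2\le|\Gamma|^2\le2n$, $\max|\Gamma_j|\le\log n$ and, by Bernstein's
inequality,
\[
|\Phi(\Gamma_{(j)})-j/(n+1)|\le n^{-1}\sqrt{\bar\jmath}\,\log n
\quad\text{whenever }\bar\jmath\ge\log^4n .
\]
Since $(\Phi^{-1})'(x)\le C/\min(x,1-x)$, it follows that for all $j$
\[
\big|\Gamma_{(j)}-\Phi^{-1}(j/(n+1))\big|\le C\log^3n/\sqrt{\bar\jmath}.
\]
The quantiles for $j$ and $j'$ are opposite, and
$\sum_{J_l}1/\bar\jmath\le Ct_l^{1/3}\log n$. This gives the second bound. For
$l\ge2$ the quantile has modulus of order $|j-j'|/n$ and the error is
$o(t_l^{1/3})$, which gives the other bounds. For $l=1$ they follow from
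$\max|\Gamma_j|\le\log n$ and $\sum u_j^2=1$.
\end{proof}

\section{Rate of convergence: Proofs of Theorems \ref{main} and \ref{limit}}
\label{s3}
Define the centered truncation $[Y]=(Y\one_{|Y|\le10^{-3}})^\circ$. For
$|w|\le1$ put $e(w)=w^4\int_{|wx|>10^{-3}}x^4d\mu\le m_4w^4$. For $X$ with law
$\mu$ and $r=2,3,4$, we have
\begin{equation}\label{trunc}
\begin{aligned}
\mu(|wx|>10^{-3})+|\tau(wX\one_{|wX|\le10^{-3}})|&\le Ce(w),\\
\|[wX]-wX\|_2^2+|\tau([wX]^r)-w^rm_r|&\le Ce(w).
\end{aligned}
\end{equation}

Given $u$, let $s_j=s_{j'}$ be uniform random signs, independent for different
pairs $\{j,j'\}$, and set
\[
w_j=\tfrac12(u_j+u_{j'})+\tfrac12s_j(u_j-u_{j'}),\qquad a_j=[w_jX_j].
\]
Thus each pair of weights is exchanged with probability $1/2$. The free
convolution $\nu$ of the laws of the $a_j$ does not depend on the signs. Let
$\tilde\mu$ be the actual distribution of $\sum a_j$, and let $\E$ be the
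expectation over the signs.

\begin{prop}\label{compare}
There is an absolute constant $k$ with the following property. If $n\ge k$,
$m_4\le n^{1/k}$, the $X_j$ are free up to order $k$ and $u$ is typical, then
$\E\,\Delta(\tilde\mu,\nu)\le n^{-21/20}$.
\end{prop}

\subsection{Proof of Theorem \ref{main}}
We may assume that $n$ exceeds any given absolute constant. Let
$\tilde\mu_\theta$ be the law of $\sum[\theta_jX_j]$, and let $\nu_\theta$ be
the free convolution of the laws of its summands. If two self-adjoint operators
agree on a projection of trace $1-\epsilon$, their laws are at Kolmogorov
distance at most $\epsilon$, by the minimax principle \cite[Section 3]{BV}.
Since $\omega$ has bounded density, \eqref{trunc} gives
\begin{equation}\label{rank}
|\Delta(\mu_\theta,\omega)-\Delta(\tilde\mu_\theta,\omega)|
\le C\sum e(\theta_j).
\end{equation}

The vector $\theta$ is a uniform random permutation of its increasing
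rearrangement $u$, and this remains true after independent exchanges within the
pairs. Condition on $u$ and the permutation, and relabel the $X_j$. Lemma
\ref{sphere} and Proposition \ref{compare} give
\begin{equation}\label{close}
\E_\theta\Delta(\tilde\mu_\theta,\nu_\theta)\le2n^{-21/20}.
\end{equation}
By Lemma \ref{free} and \eqref{trunc},
\[
\Delta(\nu_\theta,\omega)\le C\Big(|m_3|\,\Big|\sum\theta_j^3\Big|
+m_4\sum\theta_j^4\Big),
\]
this being trivial when the right side is not small. Finally, $|m_3|\le m_4$,
$\E_\theta\sum\theta_j^4\le3/n$ and $\E_\theta(\sum\theta_j^3)^2\le15/n^2$. The
second assertion is Markov's inequality. \qed

\subsection{Proof of Theorem \ref{limit}}
The Gaussian representation of $\theta$ shows that $\max|\theta_j|\to0$,
$n\sum\theta_j^4\to3$ and $n\sum\theta_j^3\to\sqrt{15}\,\Gamma$ in
distribution. By dominated convergence, $n\sum e(\theta_j)$ and
$n\sum\tau(|[\theta_jX_j]|^5)$ tend to zero in probability. By \eqref{rank} and
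\eqref{close} we may therefore replace $\mu_\theta$ by $\nu_\theta$. For this
measure, uniformly on $|w|=1$ and in probability,
\[
\mathcal R(w)=\frac{m_3}3w^3\sum\theta_j^3+\frac{m_4-2}4w^4\sum\theta_j^4
+o(1/n).
\]
Now apply \eqref{edge}. \qed

\section{Comparison with the free sum: Proof of Proposition \ref{compare}}
\label{s4}
We add the blocks $J_l$ one at a time. We show that each partial sum is free
from the unused variables, up to errors smaller than any power of $n$, on a
spectral scale that shrinks by the factor $\delta$ at each step. Section
\ref{p1} states this precisely. Sections \ref{p2}--\ref{p4} prepare the
induction step, Section \ref{p5} carries it out, and Section \ref{p6}
concludes.

\subsection{The inductive statement}\label{p1}
Suppose that the proposition is false. Then there is a counterexample for every
$k$, and we work along this sequence. All objects below are sequences, and
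``fixed'' means constant along the sequence.

Write $A\prec B$ or $A=O_\prec(B)$ if, for each $c>0$, eventually
$|A|\le n^cB$. A quantity is \emph{moderate} if it is eventually at most $n^C$
for some fixed $C$. It is \emph{negligible}, written $o_\infty$, if it is
$O(n^{-D})$ for every fixed $D$. We have $m_4\prec1$, and reduced words of
fixed length eventually have trace zero. One can always select the worst choice
for each $n$. Hence estimates valid for all sequences are uniform, and
negligible errors may be summed or integrated over sets of moderate size.

Let $H_l$ be the sum of the $a_j$ with $j\in J_1\cup\dots\cup J_l$, with
$H_0=0$. Let $\nu_l$ be the free convolution of their laws and $G_l=G_{\nu_l}$.
For $l\ge1$, \eqref{typ} and \eqref{trunc} show that $\nu_l$ has variance
$v=1+O(\delta)$, and that its summands satisfy
$|\sum\tau(a_j^3)|+\sum\tau(a_j^4)\prec1/n$. For the cubes we use
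$|u_j^3+u_{j'}^3|\le3|u_j+u_{j'}|\max_iu_i^2$. So Lemma \ref{free} gives
$|G_l|\le2$. After rescaling it also gives $|G_l-G|\prec n^{-1/2}$, where $G$
is the Cauchy transform of the semicircle law of variance $v$.

For $l\ge1$ write $\eta=\Im z$ and $\varrho=-\Im G_l(z)$. Let $\D_l$ be the
class of bounded sequences $z\in\mathbb C^+$ with
\begin{equation}\label{dom}
\eta\varrho\succ\lambda,\qquad\eta+\varrho\succ\lambda^{1/3},\qquad
\eta/\varrho\succ t_{l+1}.
\end{equation}
For $\D_0$ we only require boundedness and $\eta\succ\lambda$. These classes
are stable under perturbations of size $n^{-10}$. They are also stable under
upward shifts by at most $1$. Indeed, $\eta\varrho$ and $\eta/\varrho$ increase
with $\eta$, and so does $\eta-v\Im G=\Im(1/G)$, because
$(1/G)'=(1-vG^2)^{-1}$ has positive real part.

Let $\Sigma$ be a union of a fixed number of segments $[z,z+\ii]$, $z\in\D_l$,
and of their mirror images in $\mathbb R$. A function is \emph{$l$-admissible}
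if it is holomorphic on $(\mathbb C\cup\{\infty\})\setminus\Sigma$ for some
such $\Sigma$, and uniformly moderate at distance at least $n^{-10}$ from
$\Sigma$. On $\mathbb R$, these functions form a unital $*$-algebra.

An \emph{$l$-word} $W$ is a product of a fixed number of factors. Each factor
is either $f(H_l)$ with $f$ $l$-admissible, or a nonrandom contraction in some
$\A_j$ with $j\in J_{l+1}\cup\dots\cup J_L$. Let $W^\boxplus$ be the same
product in the \emph{free model}, in which $H_l$ has law $\nu_l$ and is free
together with these $\A_j$.

\begin{prop}\label{ind}
For $0\le l\le L$ and every $l$-word $W$, we have
$\E|\tau(W)-\tau(W^\boxplus)|=o_\infty$.
\end{prop}

For $l=0$ this is the hypothesis of freeness up to order $k\to\infty$. From now
on, fix $l\ge1$, assume the statement for $l-1$, and write $J=J_l$, $t=t_l$,
$H=H_{l-1}$. Sums over $j$ run over $J$. We identify functions with their
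values at $H$.

\subsection{Subordination and weights}\label{p2}
Put
\[
\eps=n^{-2/5}+n^{-1/2}t^{-1/3},\qquad
\Lambda=\min\{\lambda^{-1/3},(t/\lambda)^{1/2}\}\ge1 .
\]
Since $\Lambda\le n^{11/30}$ and $\Lambda\le t^{1/3}\lambda^{-4/9}$, we have
\begin{equation}\label{gain}
\Lambda\eps\le2n^{-1/90}\le\delta^{11}.
\end{equation}
Let $y_j=\frac12(u_j-u_{j'})(X_j\one_{|X_j|\le n^{2/5}})^\circ$ and
$\vartheta=\sum\|y_j\|_2^2$. By \eqref{typ} and \eqref{trunc}, for all signs,
\begin{equation}\label{y}
\|y_j\|\prec n^{-1/10},\quad\|y_j\|_2\prec\eps\sqrt t,\quad
\sum\|a_j-s_jy_j\|_2^2\prec\eps^2t,\quad\vartheta\asymp t .
\end{equation}

For $z\in\mathbb C^+$ define
\[
m=G_l(z),\quad c_j=R_{a_j}(m),\quad Z=z-\sum c_j,\quad
T_j=(a_j-c_j)\big(1-m(a_j-c_j)\big)^{-1}.
\]
The number $Z$ does not depend on the signs, and $T_j$ depends only on $s_j$.
By \eqref{cpa}, $T_j$ is centered. Also $\|T_j\|\le1$ and
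$\|T_j-a_j\|_2\prec w_j^2$, whence
\begin{equation}\label{T}
\sum\|T_j-s_jy_j\|_2^2\prec\eps^2t .
\end{equation}
From $\Im c_j=-\varrho\,(\tau(a_j^2)+O(\tau|a_j|^3))$ we get
\begin{equation}\label{Z}
\Im Z=\eta+\varrho\vartheta(1+O_\prec(\eps)).
\end{equation}
Additivity of the $R$-transform gives $G_{l-1}(Z)=m$ for large $z$, and then on
all of $\mathbb C^+$ by analytic continuation.

Now let $z\in\D_l$. By \eqref{dom} and \eqref{Z}, we have $Z\in\D_{l-1}$,
$\eta/\Im Z\succ\delta$ and $t/\Im Z\prec\Lambda$. The last bound uses
$\eta+t\varrho\ge\max\{t(\eta+\varrho),\sqrt{t\eta\varrho}\}$. Define
\[
g(x)=\frac1{Z-x},\qquad
p=\frac{1}{1+\delta^2\,(t(1+\ii g))^{-1/2}},\qquad q=\frac gp .
\]
Off $[Z,Z+\ii]$, the function $1+\ii g=(Z+\ii-x)/(Z-x)$ avoids $(-\infty,0]$.
So its principal root has positive real part, and $g,p,q$ are
$(l-1)$-admissible. On $\mathbb R$ we have $\Re(\ii g)>0$, and therefore
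\[
|p|\le1,\qquad|p|^2\le\delta^{-4}t(1+|g|),\qquad
|g|\le|q|\le|g|+\delta^2(|g|/t)^{1/2}.
\]
Take norms with respect to $\nu_{l-1}$. Then $\|g\|_1\prec1$, because
$\nu_{l-1}$ has bounded density if $l\ge2$, and $g(0)=m$ if $l=1$. By
\eqref{Z},
\[
\vartheta\|g\|_2^2=\vartheta\varrho/\Im Z=1-\eta/\Im Z+O_\prec(\eps).
\]
Altogether,
\begin{equation}\label{pq}
\|p\|\le1,\quad\|p\|_2\prec\delta^{-2}\sqrt t,\quad
\|g\|\le\|q\|\prec\frac\Lambda t,\quad
\vartheta\|g\|_2^2\le\vartheta\|q\|_2^2\le1-3\delta^2 .
\end{equation}
For $\bar z\in\D_l$ we use the complex conjugates of $m,c_j,Z,g,p,q$.

\subsection{Strings of creation and annihilation operators}\label{p3}
Consider $\A$-valued functions $\xi$ of the signs, with the Hilbert norm
$|\xi|^2=\E\tau(\xi^*\xi)$. Elements of $\A$ act by left multiplication. For
$j\in J$, let $\E_j$ average over $s_j$ and set
\[
\sigma_j^-\xi=\E_j(s_j\xi),\qquad\sigma_j^+\xi=s_j\E_j\xi .
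\]
These operators are adjoint to each other, and those of different pairs
commute. Moreover,
\[
\sigma_j^++\sigma_j^-=s_j,\qquad(\sigma_j^\pm)^2=0,\qquad
\sigma_j^-\sigma_j^+=1-\sigma_j^+\sigma_j^- .
\]

Let $\mathcal N$ be the sum of $\sigma_j^+\sigma_j^-$ over the pairs in $J$,
and let $\Pi=e^{-\delta^3\mathcal N}$. This is an average of conditional
expectations, and $\Pi\sigma_j^\pm=e^{\mp\delta^3}\sigma_j^\pm\Pi$. Call
$\zeta$ \emph{smooth} if $\zeta=\Pi\xi$ with $\sup\|\xi\|$ moderate. Then
$\sup\|\zeta\|$ is moderate, and the component of $\zeta$ in
$\{\mathcal N>K\}$ is negligible, where $K=\delta^{-4}$. Smoothness is
preserved by $\sigma_j^\pm$ and by moderate multipliers that do not depend on
the signs in $J$. We write
\[
\|Y\|_*\le B\quad\text{if}\quad|Y\zeta|\le B|\zeta|+o_\infty
\text{ for all smooth }\zeta .
\]
Such bounds multiply under composition of the operators used below.

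A \emph{letter} is a family $(x_je_j)_{j\in J}$ of the following form. The
$x_j\in\A_j$ are nonrandom and centered, with $\|x_j\|\prec1$. The family
$(e_j)$ is one of $(1)$, $(\sigma_j^+)$, $(\sigma_j^-)$. Each letter is
assigned a type:
\begin{itemize}
\item type $\pm$ requires $e_j=\sigma_j^\pm$, $\sum\|x_j\|_2^2\prec t$ and
$\max\|x_j\|_2\prec\eps\sqrt t$;
\item type $0$ requires $\sum\|x_j\|_2^2\prec\eps^2t$.
\end{itemize}
By \eqref{y} and \eqref{T}, $T_j$ is the sum of $y_j\sigma_j^-$,
$y_j\sigma_j^+$ and three letters of type $0$.

A \emph{junction} $f$ is an $(l-1)$-word without factors from the $\A_j$,
$j\in J$. Put $f^{j_1j_2}=f-\one_{j_1=j_2}\tau(f^\boxplus)$. A \emph{string}
with a fixed number $h$ of letters is an operator
\[
Y=\sum_{j_1,\dots,j_h}f_0\,(x^1_{j_1}e^1_{j_1})\,f_1^{j_1j_2}\,
(x^2_{j_2}e^2_{j_2})\cdots f_{h-1}^{j_{h-1}j_h}\,(x^h_{j_h}e^h_{j_h})\,f_h .
\]
In the free model, the junctions lie in an algebra that is free from the
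$\A_j$, $j\in J$, and $f^{j_1j_2}=f^\circ+\one_{j_1\ne j_2}\tau(f)$. Hence, for
$h\ge1$, every summand of $Y$ expands there into reduced words, multiplied by
products of the $e_j$.

A \emph{cut} is one of the $2h+1$ factors of $Y$. A letter other than the cut
is \emph{cheap} if it has type $0$, or has type $-$ and lies left of the cut,
or has type $+$ and lies right of the cut. The \emph{weight} of the cut is the
product of the following numbers:
\begin{itemize}
\item $\|f_i^\boxplus\|$ if the cut is the junction $f_i$, and $1$ if it is a
letter;
\item $\|f_i^\boxplus\|_2$ for each other junction;
\item $\eps\sqrt t$ for each cheap letter, and $\sqrt t$ for each remaining
letter.
\end{itemize}

\begin{lem}\label{string}
We have $\|Y\|_*\prec K^{h/2}V$, where $V$ is the largest weight of a cut. On
scalar-valued smooth vectors, the same bound holds with $V$ the weight of the
cut at $f_h$.
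\end{lem}

\begin{proof}
Split the sum according to which letters belong to the same pair $\{j,j'\}$,
and to which member of the pair each letter uses. In each of these boundedly
many parts we sum over distinct pairs, which we call variables. The product of
the $e$'s of one variable is a combination of $1$, $\sigma^+$, $\sigma^-$ and
$\sigma^+\sigma^-$. Splitting once more, we may assume that
\[
Y=\sum_{U',U}\sigma^+_{U'}\,\mathbf Y_{U'U}\,\sigma^-_U .
\]
Here $U'$ and $U$ list the values of certain variables, the \emph{row} and
\emph{column} variables, and $|U'|+|U|\le h$. The entries of $\mathbf Y$ are
moderate linear combinations of $(l-1)$-words.

We first show that $\|\mathbf Y^\boxplus\|\prec V$. Expand the junctions, and
fix one form of product in \eqref{RX}. Its factor $x^{\mathrm d}$ determines a
cut. If there is no such factor, take as cut the junction at which the letters
change from $x^{\mathrm c}$ to $x^{\mathrm a}$.

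Call a variable \emph{left-visible} if it is a row variable or has a letter at
or left of the cut. Define \emph{right-visible} in the same way, with columns
and the right side. Every variable is visible on at least one side. Terms that
differ in a left-visible variable have orthogonal ranges. Terms that differ in
a right-visible variable have adjoints with orthogonal ranges. So the operator
is a direct sum over the values of the variables visible on both sides. Each
summand is a block matrix, whose squared norm is at most the sum of the squared
norms of its terms.

Consider a variable that is only left-visible. Its letters cannot all have type
$-$: two such letters would give zero, and a single one would make it a column
variable. So it has a letter of type $+$ or $0$ left of the cut, and we sum
$\|x_j\|_2^2$ over that letter. Variables that are only right-visible are
treated symmetrically. All other letters are bounded by their maximum over $j$.
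This gives the weight of the cut. On vacuum vectors only the cut at $f_h$
contributes.

Next we pass to the actual model. For fixed $r$, the induction hypothesis gives
\[
\E(\Tr\otimes\tau)\big((\mathbf Y^*\mathbf Y)^r\big)
\le n^{h}\|\mathbf Y^\boxplus\|^{2r}+o_\infty .
\]
Hence, for all fixed $c,D>0$, the spectral projection of $|\mathbf Y|$ above
$n^cV+n^{-D}$ has negligible expected trace. It therefore has a negligible
effect on any column of moderate operator norm. So $\mathbf Y$ acts on the
column $(\sigma_U^-\zeta)_U$ with norm $\prec V$, up to a negligible error. For
scalar $\zeta$ we instead compare the Gram matrix
$(\tau((\mathbf Y^*\mathbf Y)_{U_1U_2}))$ with its free counterpart.

Finally, $\sum_U|\sigma_U^-\zeta|^2\le\langle\zeta,\mathcal N^{|U|}\zeta\rangle
\le K^{|U|}|\zeta|^2+o_\infty$. Since $Y\zeta$ is smooth, it suffices to test
it against vectors in $\{\mathcal N\le K\}$. This costs a further factor
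$K^{|U'|/2}$.
\end{proof}

The moments of $H$ of fixed order equal those of $\nu_{l-1}$, which are
bounded. The same spectral argument therefore gives $\|H\|_*\prec1$.

\subsection{Contraction and cancellation}\label{p4}
\begin{lem}\label{contr}
Let $|\chi_j|\le1$ be nonrandom scalars and $B=\sum\chi_j\,p\,y_j\sigma_j^-q$.
Then $\|B\|_*\le1-\delta^2$.
\end{lem}

\begin{proof}
Let $Y$ be the string with junctions $p,|q|^2,\bar p$ and letters
$\chi_jy_j\sigma_j^-$ and $\bar\chi_jy_j\sigma_j^+$. Since
$\sigma_j^-\sigma_j^+$ is a projection commuting with $y_j$,
\begin{align*}
BB^*&=Y+\|q\|_2^2\;p\sum|\chi_j|^2y_j^2\sigma_j^-\sigma_j^+\,\bar p\\
&\le Y+\vartheta\|q\|_2^2+\|q\|_2^2\;p\sum(y_j^2)^\circ\,\bar p .
\end{align*}
By \eqref{pq}, the middle junction of $Y$ has norm $\prec\Lambda^2t^{-2}$ and
$2$-norm $\prec\Lambda t^{-3/2}$. The cuts at this junction, at a letter and at
an outer junction have weights $\prec\delta^{-4}(\Lambda\eps)^2$,
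$\delta^{-4}\Lambda\eps$ and $\delta^{-2}\Lambda\eps$ respectively. Thus
$\|Y\|_*\prec\delta^3$ by Lemma \ref{string} and \eqref{gain}.

Since $\|y_j^2\|_2\prec(u_j-u_{j'})^2$, the family $n^{1/10}(y_j^2)^\circ$ is a
letter of type $0$. So the last term has $*$-norm
$\prec n^{-1/10}\delta^{-6}\le\delta^3$. By \eqref{pq},
$|B^*\zeta|^2\le(1-2\delta^2)|\zeta|^2+o_\infty$ for smooth $\zeta$. Apply this
to $B\zeta$ and use $|B\zeta|^2\le|\zeta|\,|B^*B\zeta|$.
\end{proof}

Fix $d$ and points $z_1,\dots,z_d$ of $\D_l$ or of its conjugate class. We
attach the index $i$ to the objects of Section \ref{p2} formed with $z_i$, and
write $m_{(i)}=G_l(z_i)$. Call a string \emph{standard} if the following hold.
\begin{itemize}
\item Its letters are among the five letters of the $T_{i,j}$, possibly
multiplied by nonrandom scalars $|\chi_j|\le1$.
\item Apart from at most $d+2$ \emph{exceptional} junctions, which include the
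two outer ones, each junction is some $g_i$. Consecutive unexceptional
junctions are equal.
\item The exceptional junctions have norm at most $n^C$ in both models.
\end{itemize}
Until the end of Section \ref{p5}, exponents $C$ do not depend on the number of
letters. A string is \emph{matched} if each of its initial segments has at
least as many letters of type $-$ as other letters.

\begin{lem}\label{std}
Let $Y$ be standard, with $h$ letters of which $b$ are not of type $-$.
\begin{enumerate}
\item[(a)] If $Y$ is matched, then $\|Y\|_*\le n^C\delta^{5b}$. If moreover its
junctions are $p_i,g_i,\dots,g_i,q_i$, then $\|Y\|_*\prec\delta^{5b}$.
\item[(b)] Let $Y'$ be $Y$ or $Y^*$, and suppose that $b'\ge h/2$ of its
letters have type $-$ or $0$. Then $|Y'\zeta|\le n^C\delta^{5b'}$ for
scalar-valued smooth $\zeta$ with $|\zeta|\le1$.
\item[(c)] For smooth $\zeta$, we have
$|\E\tau(Y\zeta)|\le n^C\delta^{5b}|\zeta|+o_\infty$.
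\end{enumerate}
\end{lem}

\begin{proof}
(a) Regard letters of type $-$ as opening brackets and the others as closing
brackets. Then $Y$ splits into pieces that are single letters of type $-$ or
balanced bracket words. At an unexceptional junction between two pieces, write
\[
g^{j_1j_2}=qp-\one_{j_1=j_2}\,q\,m(Z-H)\,p,\qquad
\one_{j_1=j_2}=\E_\chi\chi_{j_1}\chi_{j_2},
\]
with auxiliary independent signs $\chi_j$. This separates the pieces, at a cost
$\prec1$ because $\|m(Z-H)\|_*\prec1$. At an exceptional junction between two
pieces, we fix the two adjacent indices, at a cost $n^C$.

A single letter with junctions $p,q$ has $*$-norm at most $1$ by Lemma
\ref{contr}. Consider a balanced piece with $2b_0$ letters and junctions
$p,g,\dots,g,q$. For any cut, each pair of matching brackets contains a cheap
letter: either the opening bracket is left of the cut, or the closing bracket
is right of it. By \eqref{pq}, every cut has weight
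$\prec\delta^{-2}\Lambda\eps^{b_0}$. So the piece has $*$-norm
\[
\prec\delta^{-2}\Lambda(K\eps)^{b_0}\le\delta^{5b_0}.
\]
Each exceptional junction inside or next to a piece costs a further factor
$n^C$. Multiplying these bounds proves (a).

(b) For the cut at the last junction, $b'$ letters are cheap. Since
$\sqrt t\,\|g\|_2\le C$, Lemma \ref{string} gives the bound
$n^CK^{h/2}\eps^{b'}\le n^C\delta^{5b'}$.

(c) Take an initial segment $Y_1$, possibly empty, in which the excess of
closing over opening brackets is maximal. The remaining part $Y_2$ is matched.
Separate the two by fixing the adjacent indices. Then use
$|\E\tau(Y_1Y_2\zeta)|\le|Y_1^*1|\,|Y_2\zeta|$, together with (b) for $Y_1^*$
and (a) for $Y_2$.
\end{proof}

\subsection{The induction step}\label{p5}
By centering the factors successively, it suffices to prove Proposition
\ref{ind} for alternating products of centered elements. By Cauchy's formula, a
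centered admissible function of $H_l$ is an integral of centered resolvents. So
we may assume that
\[
W=x_0Q_1^\circ x_1\cdots Q_d^\circ x_d,\qquad Q_i=(z_i-H_l)^{-1},\qquad
Q_i^\circ=Q_i-m_{(i)} ,
\]
where $d\ge1$. Here the $x_i$ are reduced words from the later blocks, except
that $x_0$ and $x_d$ may equal $1$. Then $\tau(W^\boxplus)=0$. We must show
that $\E\tau(WF)=o_\infty$ for every scalar function $F$ of the signs with
$\sup|F|\le1$.

\subsubsection*{Step 1: Expansion into strings}
We use the non-backtracking expansion of a resolvent, in the spirit of
\cite{H,BC}. Put
\[
\phi_i=x_iQ_{i+1}^\circ\cdots x_dF,\qquad
\psi_{i,j}=\big(1-m_{(i)}(a_j-c_{i,j})\big)Q_i\phi_i .
\]
These vectors have moderate operator norm. Since
$Q_i^{-1}=g_i^{-1}-\sum(a_j-c_{i,j})$, we have
\[
Q_i\phi_i=g_i\phi_i+\sum_jg_iT_{i,j}\psi_{i,j},\qquad
\psi_{i,j}=Q_i\phi_i-m_{(i)}T_{i,j}\psi_{i,j}.
\]
Let $g_0=g_{d+1}=1$ and $f_{ii}=g_i$. For $i<i'$, let
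\[
f_{ii'}=g_ix_i(g_{i+1}-m_{(i+1)})x_{i+1}\cdots
(g_{i'-1}-m_{(i'-1)})x_{i'-1}g_{i'} .
\]
Then $\tau(f_{ii}^\boxplus)=m_{(i)}$, while $\tau(f_{ii'}^\boxplus)=0$ for
$1\le i<i'\le d$. Hence
\begin{align}
WF&=\sum_{i'=1}^d\sum_jf_{0i'}T_{i',j}\psi_{i',j}+f_{0,d+1}F,\label{start}\\
\psi_{i,j_1}&=\sum_{i'=i}^d\sum_{j_2}f_{ii'}^{j_1j_2}T_{i',j_2}\psi_{i',j_2}
+f_{i,d+1}F.\label{rec}
\end{align}

Fix an integer $r\ge1$. We substitute \eqref{rec} repeatedly, splitting each
$T$ into its five letters. We stop expanding a term as soon as one of the
following occurs:
\begin{enumerate}
\item[(A)] its last $r+1$ letters have type $-$ and the same index $i'$;
\item[(B)] it has $r$ letters that are not of type $-$;
\item[(C)] it ends in $F$.
\end{enumerate}
This takes boundedly many steps and produces standard strings. Define
\[
\xi_i=\sum_{j_1,\dots,j_r}p_i\,y_{j_1}\sigma_{j_1}^-\,g_i\,
y_{j_2}\sigma_{j_2}^-\cdots g_i\,y_{j_r}\sigma_{j_r}^-\,\psi_{i,j_r},
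\qquad\beta_i=|\Pi\xi_i| .
\]
Between two letters of type $-$, we may replace $g^{j_1j_2}$ by $g=qp$, because
$(\sigma_j^-)^2=0$. So a term of kind (A) equals $Y\xi_{i'}$, where the string
$Y$ ends with the junction $q_{i'}$. Note that moving $\Pi$ through a string
only produces a scalar factor $1+O(\delta^3)$.

\subsubsection*{Step 2: Long runs of annihilation operators}
We claim that
\begin{equation}\label{beta}
\beta_i\le n^C\delta^{5r},\qquad1\le i\le d,
\end{equation}
with $C$ independent of $r$. Expand $\xi_i$ by the above rule. Every resulting
string is matched, since it starts with $r$ letters of type $-$ and has at most
$r$ other letters. After applying $\Pi$, we bound the terms as follows, up to
negligible errors.

One term of kind (A) arises at the first substitution. It equals $B\xi_i$, with
$B$ as in Lemma \ref{contr}, and contributes at most
$e^{\delta^3}(1-\delta^2)\beta_i$. The other terms of kind (A) with $i'=i$
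contain a letter that is not of type $-$. They contribute
$O_\prec(\delta^5)\beta_i$ by Lemma \ref{std}(a). Those with $i'>i$ contribute
at most $n^C\beta_{i'}$.

In a term of kind (B), fix the last index $j$ and apply Lemma \ref{std}(a) to
the vector $\Pi\psi_{i',j}$. This gives $n^C\delta^{5r}$. Terms of kind (C)
satisfy the same bound by Lemma \ref{std}(b). Therefore
\[
\tfrac12\delta^2\beta_i\le n^C\delta^{5r}+n^C\sum_{i'>i}\beta_{i'} ,
\]
and \eqref{beta} follows by downward induction on $i$.

\subsubsection*{Step 3: The trace}
Now expand \eqref{start} by the same rule, and use
$\E\tau(\xi)=\E\tau(\Pi\xi)$. Terms of kind (A) contribute at most
$n^C\delta^{5r}$, by Lemma \ref{std}(c) and \eqref{beta}. So do terms of kind
(B), by Lemma \ref{std}(c). A term of kind (C) is a moderate sum of bounded
scalar functions times expressions of trace zero in the free model. By the
induction hypothesis, its contribution is negligible.

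Thus $|\E\tau(WF)|\le n^C\delta^{5r}$ eventually, for every fixed $r$ and with
$C$ independent of $r$. This proves Proposition \ref{ind}. \qed

\subsection{Final conclusion}\label{p6}
Proposition \ref{ind} with $l=L$ gives
\begin{equation}\label{local}
\E|G_{\tilde\mu}(z)-G_\nu(z)|=o_\infty,\qquad z\in\D_L .
\end{equation}
Lemma \ref{free} applies to $\nu=\nu_L$ with $\gamma\prec1/n$. For
$|E|\le E_0:=2-\lambda^{2/3}$, put $z_E=E+\ii\lambda(2-|E|)^{-1/2}$. At these
points $\varrho\asymp\sqrt{2-|E|}\ge\lambda^{1/3}$ and
$\eta\varrho\asymp\lambda$. So the curve $E\mapsto z_E$ lies in $\D_L$.

Integrating \eqref{local} along this curve controls the increments of
$U_{\tilde\mu}-U_\nu$. Apply \eqref{pleijel} to both measures at the points
$z_E$, for $E$ in a grid of mesh about $n^{-2}$ that contains $\pm E_0$. We
obtain
\[
\E\max_E\big|(\tilde\mu-\nu)((-E_0,E])\big|\le C\lambda .
\]
By \eqref{edge}, the mass of $\nu$ outside $(-E_0,E_0]$ is $O(\lambda)$. Hence
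so is the expected mass of $\tilde\mu$ there. Since $\nu$ has bounded density,
$\E\Delta(\tilde\mu,\nu)\le C\lambda=Cn^{-11/10}$. This contradicts the choice
of our sequence and proves Proposition \ref{compare}. \qed

\begin{rem}
The last block has variance $t_L\ll1/n$, but it still contains more than
$n^{3/5}$ indices. These unusually small weights are what allow the induction
to pass below the scale $1/n$. Identical distribution is needed so that
exchanging weights leaves the measures $\nu_l$ unchanged.
\end{rem}

\section{The order of freeness: Proof of Theorem \ref{eight}}\label{s5}
\subsection{Order eight}
The idea of controlling all crossings by a single one is taken from
\cite{T,BBH}. The $X_j$ are orthogonal in $L^2$, so by truncation we may assume
that they are bounded. We may also replace $S_\theta$ by $S=\sum\Gamma_jA_j$,
where $A_j=X_j/\sqrt n$ and $\Gamma$ is a standard Gaussian vector.

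By Wick's formula, $\E\tau(S^h)$ is a sum over pairings, each of bounded size.
Since $\|\sum A_j^2-1\|_2\to0$, a pair of neighbors can be deleted with an
error $o(1)$. Thus noncrossing pairings contribute $1+o(1)$.

Every other pairing reduces to a nonempty one without paired neighbors. There,
consider a shortest pair and the point following its left end. That point is
paired to the outside. So, after a cyclic rotation and with the remaining
indices fixed, we have to bound
\[
\sum_{i,j}\tau(A_iA_j\,W_1A_iW_2A_jW_3)=(\Tr\otimes\tau)(RQ),
\]
where $R_{ji}=A_iA_j$ and $Q_{ij}=W_1A_iW_2A_jW_3$. The remaining indices only
form an average of such terms with bounded $W_1,W_2,W_3$. The matrix $Q$ is a
bounded column times a bounded row, so $\|Q\|_{4/3}=O(1)$ with respect to
$\Tr\otimes\tau$. The matrix $R$ is self-adjoint, and
\[
\|R\|_4^4=n^{-4}\sum_{a,b,c,d}\tau(X_bX_aX_cX_bX_dX_cX_aX_d)=O(1/n),
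\]
because the word is reduced when $a,b,c,d$ are distinct. By H\"older's
inequality, crossing pairings contribute $o(1)$.

Finally, the Gaussian Poincar\'e inequality and Bessel's inequality give
\[
\operatorname{Var}\tau(S^h)\le h^2\,\E\sum_j|\tau(A_jS^{h-1})|^2
\le h^2n^{-1}\E\tau(S^{2h-2}).
\]
So the moments converge in probability to those of $\omega$. Since $\omega$ is
continuous and compactly supported, the first assertion follows.

\subsection{Order seven}
Let $r_j=(e_j,-1)$ be the involutions in $\mathbb Z^n\rtimes\{\pm1\}$ given by
the standard basis, with the canonical trace. They are half-independent in the
sense of \cite{BCS}. A product of the $r_j$ is trivial exactly when the indices
in odd positions are a permutation of those in even positions. The only trivial
reduced words of length at most $7$ are therefore $(r_ar_br_c)^2$ with $a,b,c$
distinct.

Let $v_j$ be anticommuting self-adjoint unitary matrices, so that
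$(v_av_bv_c)^2=-1$. Put $X_j=r_j\oplus(r_j\otimes v_j)$, and give each summand
trace $1/2$. The words above now have trace zero, so the $X_j$ are free up to
order $7$.

However, $(\sum\theta_jr_j)^2$ has the law of $|\sum\theta_j\zeta_j|^2$, where
the $\zeta_j$ are independent and uniform on the unit circle. When
$\max|\theta_j|\to0$, this tends to the standard exponential law. Hence
$\mu_\theta(|x|>2)\ge e^{-4}/2-o(1)$ with probability tending to one, and
$\E_\theta\Delta(\mu_\theta,\omega)$ stays away from zero. \qed

\end{document}
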